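\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\bkt}{\langle}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Sweeping Processes with Irregular Moving Sets:\\ Sharp Conditions in Every Dimension}
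\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moreau's sweeping process describes a point pushed by a moving convex set.
It is classically well posed when the set has bounded variation or a non-empty interior.
We drop both assumptions and determine exactly which moduli of continuity $\varpi$ of the
moving set ensure that the catching-up algorithm converges. In finite dimension $d\geq2$, the
condition is $\int_0\varpi(h)^2h^{-2}\vd h<\infty$. In an infinite dimensional Hilbert space, it is
the strictly stronger condition $\int_0\varpi(h)h^{-3/2}\vd h<\infty$. In particular, finite
$p$-variation with $p<2$ is always sufficient. The proofs use a sewing lemma for non-expansive maps
in which errors add up in squares and, in finite dimension, a stopping time argument. The second
condition is also the sharp one for perturbing arbitrary convex gradient flows by an
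irregular additive signal.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The sweeping process goes back to the work of J.-J.~Moreau on elastoplasticity in the
1970s~\cite{moreau}. A closed convex set $C_t$ moves in a Hilbert space $\uV$. A point $y_t\in C_t$
stays at rest as long as it can, and is otherwise pushed in a normal direction:
\begin{equation}
\label{eq:sweep}
-\dot y_t\in N_{C_t}(y_t),\qquad y_0=a\in C_0,
\end{equation}
where $N$ stands for the outward normal cone. When $C_t=K-x_t$ is a translate of a fixed set, the
path $y+x$ solves the Skorokhod problem in $K$ driven by $x$. The natural approximation of
\eqref{eq:sweep} is the \emph{catching-up algorithm}, which projects the point successively onto
$C_{t_1},C_{t_2},\dotsc$ along a partition.

Convergence is known in two situations. In the first one, $t\mapsto C_t$ has bounded variation
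for the Hausdorff distance, or for its one-sided version~\cite{moreau}. In the second one, it is only
continuous but the sets have a non-empty interior \cite{tanaka,marques,krejci}. In both cases, the
solution has bounded variation, and the proofs rest on this bound. Interior-type conditions play
the same role for maximal monotone operators with a continuous input \cite{rascanu,cepa}. They are
restrictive: they exclude a moving segment in the plane, any compact set in infinite dimension,
and the cone of non-negative functions of $L^2$.

Signals of finite $p$-variation have been considered by A.~Falkowski and L.~S\l omi\'nski
\cite{falkowski} for products of intervals, and by C.~Castaing, N.~Marie and P.~Raynaud de
Fitte~\cite{castaing} for sets with a non-empty interior. F.~Bechtold and J.~Wichmann
\cite{bechtold} have treated locally monotone equations in a Gelfand triple with a noise in the Young
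regime. To our knowledge, no result covers arbitrary convex sets beyond bounded variation.
Some regularity is needed, since for a moving line, solving \eqref{eq:sweep} amounts to computing
an integral $\int p\vd q$ of the kind studied by L.C.~Young~\cite{young}. The problem is to find how much.

For equations driven by irregular signals, flows are commonly built from approximations
$\phi_{t,s}$ by a non-linear sewing lemma \cite{davie,feyel,bailleul,brault}. This requires
\begin{equation}
\label{eq:classical}
\abs{\phi_{t,s}(\phi_{s,r}(a))-\phi_{t,r}(a)}\leq L\abs{t-r}^{\theta}\text{ for some }\theta>1.
\end{equation}
Projections do not satisfy \eqref{eq:classical}. If a wall moves forth and back by $\delta$, the
left-hand side equals $\delta$, and not $\delta^2$. We therefore measure the gap between two maps
$A$ and $B$ by the least $\varrho\geq0$ such that
\begin{equation}
\label{eq:intro:rho}
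\abs{A(a)-B(b)}^2\leq\abs{a-b}^2+\varrho^2\text{ for all }a,b.
\end{equation}
Estimates of this form for projections are due to Moreau~\cite{moreau}. We observe that $\varrho$ obeys the
triangle inequality, while $\varrho^2$ is sub-additive under composition. A defect of order
$\abs{t-r}^\theta$ may then be sewn as soon as $\theta>1/2$.

Let $\varpi$ be a concave modulus of continuity of $t\mapsto C_t$. Our results are the following.
\begin{itemize}[noitemsep,leftmargin=2em]
\item In any Hilbert space, the catching-up algorithm converges, with an explicit rate, when
\begin{equation}
\label{eq:D}
\int_0^1\frac{\varpi(h)}{h^{3/2}}\vd h<\infty.\tag{D}
\end{equation}
This covers continuous moving sets of finite $p$-variation with $p<2$. The limit is characterized by a
variational inequality and depends continuously on the data.
\item In finite dimension, the same holds under the weaker, Young-type condition
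\begin{equation}
\label{eq:Y}
\int_0^1\frac{\varpi(h)^2}{h^{2}}\vd h<\infty.\tag{Y}
\end{equation}
\item Both conditions are necessary: \eqref{eq:Y} already for segments in the plane, and
\eqref{eq:D} already for the Skorokhod problem in a fixed convex subset of $\ell^2$.
\item Under \eqref{eq:D}, the equation $\mathrm{d}y+\partial\varphi(y)\vd t\ni\mathrm{d}x$ is well posed for
every proper, convex, lower semi-continuous $\varphi$ and every path $x$ of modulus $\varpi$. Here again,
\eqref{eq:D} cannot be weakened.
\end{itemize}

For example, if $\varpi(h)=\sqrt h\,\abs{\log h}^{-\beta}$ near $0$, the threshold is $\beta>1/2$ in
$\RR^d$ with $d\geq2$, and $\beta>1$ in $\ell^2$. We do not consider multiplicative noise or non-convex sets.

\textbf{Outline.}
Section~\ref{sec:main} contains the notion of solution and the main result. The sewing lemma and the
sufficiency of \eqref{eq:D} are proved in Section~\ref{sec:sewing}, and the sufficiency of
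\eqref{eq:Y} in finite dimension in Section~\ref{sec:finite}. The counterexamples are built in
Section~\ref{sec:necessity}. Section~\ref{sec:gradient} deals with gradient flows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solutions and the main result}
\label{sec:main}

\subsection{Setup for irregular moving sets}

Let $\uV$ be a real Hilbert space. The Hausdorff distance is written $\dH$.

\begin{hypothesis}
The function $\varpi:\RR_+\to\RR_+$ is continuous, concave, non-decreasing, and vanishes only at $0$.
\end{hypothesis}

\begin{notation}
We set
\begin{equation*}
D(h):=\int_0^h\frac{\varpi(u)}{u^{3/2}}\vd u\quad\text{and}\quad
Y(h):=\Big(\int_0^h\frac{\varpi(u)^2}{u^2}\vd u\Big)^{1/2}.
\end{equation*}
We write $A\lesssim B$ when $A\leq cB$ for an absolute constant $c$.
\end{notation}

With $h_n:=2^{-n}h$, an integration over each $[h_n,2h_n]$ gives
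\begin{equation}
\label{eq:sums}
\sum_{n\geq0}\frac{\varpi(h_n)}{\sqrt{h_n}}\leq2D(2h)\quad\text{and}\quad
\sum_{n\geq0}\frac{\varpi(h_n)^2}{h_n}\leq2Y(2h)^2.
\end{equation}

\begin{definition}[Moving set, catching-up algorithm]
A \emph{moving set} is a family $(C_t)_{t\in[0,1]}$ of non-empty, closed, convex subsets of $\uV$.
It has \emph{modulus $\varpi$} if $\dH(C_s,C_t)\leq\varpi(\abs{t-s})$ for all $s,t$.
Let $P_t$ be the projection onto $C_t$. For $a\in C_0$ and a partition
$\pi=\{0=t_0<\dotsb<t_N=1\}$ of mesh $\abs\pi$, the path $y^\pi$ is constant on each $[t_i,t_{i+1})$ with
\begin{equation*}
y^\pi_0:=a\quad\text{and}\quad y^\pi_{t_{i+1}}:=P_{t_{i+1}}(y^\pi_{t_i}).
\end{equation*}
\end{definition}

We use Moreau's theorem \cite{moreau} in the following form. If $t\mapsto C_t$ is $L$-Lipschitz and $a\in C_0$, there is
a unique $L$-Lipschitz path $y$, the \emph{classical solution}, with $y_0=a$, $y_t\in C_t$ and
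\begin{equation}
\label{eq:normal}
\bkt{\dot y_t,y_t-z}\leq0\text{ for almost every $t$ and every }z\in C_t.
\end{equation}

\subsection{A notion of solution}

Without bounded variation, \eqref{eq:normal} has no meaning. We ask instead that the point does not move away from
any element of the set, at first order in time. This is in the spirit of B\'enilan's integral
solutions~\cite{benilan} and of Davie's local definition~\cite{davie}.

\begin{definition}[Solution]
A path $y$ with $y_t\in C_t$ is a \emph{solution} if there is a non-decreasing
$\epsilon:[0,1]\to\RR_+$ with $\epsilon(0+)=0$, called its \emph{rate}, such that
\begin{equation}
\label{eq:sol}
\abs{y_t-b}^2\leq\abs{y_s-b}^2+(t-s)\,\epsilon(t-s)^2\text{ for all }s\leq t\text{ and }b\in C_s.
\end{equation}
\end{definition}

The choice $b=y_s$ shows that $\abs{y_t-y_s}\leq\sqrt{t-s}\,\epsilon(t-s)$.

\begin{example}
\label{ex:classical}
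A classical solution is a solution. Indeed, for $b\in C_s$ and $r\geq s$, \eqref{eq:normal} with $z=P_r(b)$ gives
$\bkt{\dot y_r,y_r-b}\leq L^2(r-s)$.
\end{example}

\begin{lemma}[Uniqueness and convergence]
\label{lem:unique}
If $y$ is a solution with rate $\epsilon$ and $y_0=a$, then
$\sup_t\abs{y^\pi_t-y_t}\leq2\epsilon(\abs\pi)$ for any $\pi$. In particular, at most one
solution starts from $a$.
\end{lemma}

\begin{proof}
The map $P_{t_{i+1}}$ is non-expansive and fixes $y_{t_{i+1}}$. With $b=y^\pi_{t_i}$ in \eqref{eq:sol},
\begin{equation*}
\abs{y_{t_{i+1}}-y^\pi_{t_{i+1}}}^2\leq\abs{y_{t_{i+1}}-y^\pi_{t_i}}^2
\leq\abs{y_{t_i}-y^\pi_{t_i}}^2+(t_{i+1}-t_i)\epsilon(\abs\pi)^2.
\end{equation*}
The error is thus at most $\epsilon(\abs\pi)$ at the points of $\pi$. Between two such points, $y$ moves by at
most $\epsilon(\abs\pi)$.
\end{proof}

\begin{lemma}[Stability]
\label{lem:stability}
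Let $y$ and $y'$ be solutions with rate $\epsilon$ for two moving sets $C$ and $C'$ of modulus $\varpi$.
If $\dH(C_t,C'_t)\leq\eta$ for all $t$, then for any integer $N\geq1$,
\begin{equation*}
\sup_t\abs{y_t-y'_t}\leq\abs{y_0-y'_0}+2\sqrt{\eta N\varpi(1/N)}+4\epsilon(1/N).
\end{equation*}
\end{lemma}

\begin{proof}
For $a,b\in\uV$, put $k:=a-P_t(a)$, $k':=b-P'_t(b)$ and $w:=P_t(a)-P'_t(b)$. As $P'_t(b)$ is within
$\eta$ of $C_t$, we have $\bkt{k,w}\geq-\eta\abs k$. Likewise, $\bkt{k',w}\leq\eta\abs{k'}$. Expanding
$\abs{a-b}^2=\abs{w+k-k'}^2$ gives Moreau's inequality
\begin{equation*}
\abs w^2\leq\abs{a-b}^2+2\eta(\abs k+\abs{k'}).
\end{equation*}
Along the uniform partition with $N$ steps, $\abs k$ and $\abs{k'}$ are at most $\varpi(1/N)$. We sum over the steps and
apply Lemma~\ref{lem:unique}.
\end{proof}

\subsection{The main result}

\begin{theorem}
\label{thm:main}
Assume that $\dim\uV\geq2$. The following statements are equivalent.
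\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item For every moving set of modulus $\varpi$ and every $a\in C_0$, the paths $y^\pi$ converge uniformly as $\abs\pi\to0$.
\item For every moving set of modulus $\varpi$ and every $a\in C_0$, a solution starting from $a$ exists.
\item Either $\dim\uV<\infty$ and \eqref{eq:Y} holds, or $\dim\uV=\infty$ and \eqref{eq:D} holds.
\end{enumerate}
The solution is then unique. It has rate $\epsilon(h)=6D(2h)$ under \eqref{eq:D}, and a rate
$\epsilon(h)\lesssim d^2\,Y(2h)$ under \eqref{eq:Y} in dimension $d$.
\end{theorem}

Lemma~\ref{lem:unique} shows that (b) implies (a). Propositions~\ref{prop:hilbert} and~\ref{prop:finite} show
that (c) implies (b), and Propositions~\ref{prop:plane} and~\ref{prop:l2} show that (a) implies (c).
Dimension one is left aside, as continuity is well known to be sufficient for convergence there.

\begin{corollary}
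If $t\mapsto C_t$ is $\gamma$-H\"older with $1/2<\gamma\leq1$, then $y^\pi$ converges at rate $\abs\pi^{\gamma-1/2}$ to a $\gamma$-H\"older
path, with constants independent of the dimension. If $t\mapsto C_t$ is continuous and of finite $p$-variation with
$1\leq p<2$, then $y^\pi$ converges uniformly to a path of finite $p$-variation. Convergence may fail
for $\gamma=1/2$, hence for $p=2$, in $\RR^2$.
\end{corollary}

\begin{proof}
The first and last claims are Theorem~\ref{thm:main} with $\varpi(h)=Lh^\gamma$. For the second, let $\omega(t)$ be the $p$-th power of the
$p$-variation over $[0,t]$. The homeomorphism $t\mapsto(t+\omega(t))/(1+\omega(1))$ of $[0,1]$ turns $C$ into a
$(1/p)$-H\"older moving set, and the algorithm commutes with changes of time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A sewing lemma for non-expansive maps}
\label{sec:sewing}

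\subsection{The gap between two maps}

\begin{notation}
For a convex set $K\subset\uV$ and $A,B:K\to\uV$, we denote by $\varrho(A,B)\in[0,\infty]$ the least $\varrho$ for which
\eqref{eq:intro:rho} holds for all $a,b\in K$.
\end{notation}

This quantity is symmetric, dominates the uniform distance, and is lower semi-continuous for pointwise
convergence. Besides, $\varrho(A,A)=0$ if and only if $A$ is non-expansive.

\begin{lemma}
\label{lem:rho}
For $A,B,B':K\to\uV$,
\begin{equation}
\label{eq:triangle}
\varrho(A,B')\leq\varrho(A,B)+\varrho(B,B').
\end{equation}
If $K'$ is convex, $A,B:K\to K'$ and $A',B':K'\to\uV$, then
\begin{equation}
\label{eq:composition}
\varrho(A'\circ A,B'\circ B)^2\leq\varrho(A',B')^2+\varrho(A,B)^2.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:composition} follows by applying \eqref{eq:intro:rho} twice. For \eqref{eq:triangle}, take
$\varrho_1>\varrho(A,B)$ and $\varrho_2>\varrho(B,B')$, and set $\lambda:=\varrho_1/(\varrho_1+\varrho_2)$. Given
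$a,b\in K$ at distance $\ell$, we compare $A(a)$ and $B'(b)$ with $B(a+\lambda(b-a))$:
\begin{equation*}
\abs{A(a)-B'(b)}\leq\sqrt{\lambda^2\ell^2+\varrho_1^2}+\sqrt{(1-\lambda)^2\ell^2+\varrho_2^2}
=\sqrt{\ell^2+(\varrho_1+\varrho_2)^2}.\qedhere
\end{equation*}
\end{proof}

\subsection{From approximations to flows}

\begin{hypothesis}
\label{hyp:almost}
We are given a moving set $C$ and non-expansive maps $\phi_{t,s}:C_s\to C_t$ for $s\leq t$, where $\phi_{s,s}$ is the identity and
\begin{equation}
\label{eq:defect}
\varrho(\phi_{t,s}\circ\phi_{s,r},\phi_{t,r})\leq\varpi(t-r)\text{ for }r\leq s\leq t.
\end{equation}
\end{hypothesis}

\begin{notation}
For a partition $\pi=\{s=t_0<\dotsb<t_N=t\}$, we write
$\phi^\pi_{t,s}:=\phi_{t_N,t_{N-1}}\circ\dotsb\circ\phi_{t_1,t_0}$.
\end{notation}

\begin{proposition}[Sewing lemma]
\label{prop:sewing}
Under Hypothesis~\ref{hyp:almost} and \eqref{eq:D}, $\phi^\pi_{t,s}$ converges uniformly as $\abs\pi\to0$ to a
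non-expansive map $\psi_{t,s}:C_s\to C_t$. Moreover, $\psi_{t,s}\circ\psi_{s,r}=\psi_{t,r}$ and
\begin{equation}
\label{eq:sewing}
\varrho(\psi_{t,s},\phi_{t,s})\leq4\sqrt{t-s}\,D(2(t-s)).
\end{equation}
\end{proposition}

\begin{proof}
Set $U(h):=2\sum_{n\geq0}2^{n/2}\varpi(2^{-n}h)$. Then $U(h)=2\varpi(h)+\sqrt2\,U(h/2)$, and
$U(h)\leq4\sqrt hD(2h)$ by \eqref{eq:sums}. Following the halving argument of Davie~\cite{davie}, we
prove by induction on the number of intervals of $\pi$ that
\begin{equation}
\label{eq:davie}
\varrho(\phi^\pi_{t,s},\phi_{t,s})\leq U(h)\text{ whenever }t-s\leq h.
\end{equation}
The left-hand side vanishes when there is at most one interval. Otherwise, let $[u,u']$ be an interval of $\pi$ that contains
the midpoint of $[s,t]$. The induction hypothesis on $[s,u]$ and $[u',t]$, together with \eqref{eq:composition}, yields
\begin{equation*}
\varrho(\phi^\pi_{t,s},\phi_{t,u'}\circ\phi_{u',u}\circ\phi_{u,s})\leq\sqrt2\,U(h/2).
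\end{equation*}
By \eqref{eq:defect} and Lemma~\ref{lem:rho}, removing $u$ and then $u'$ costs at most $2\varpi(h)$. This proves \eqref{eq:davie}.

If $\pi'$ refines $\pi$, we use \eqref{eq:davie} on each interval of $\pi$ and then \eqref{eq:composition}:
\begin{equation*}
\varrho(\phi^{\pi'}_{t,s},\phi^\pi_{t,s})^2\leq\sum_iU(t_{i+1}-t_i)^2\leq16(t-s)D(2\abs\pi)^2.
\end{equation*}
Hence $\phi^\pi_{t,s}$ satisfies the uniform Cauchy criterion as $\abs\pi\to0$. The flow property is obtained by concatenating partitions, and
\eqref{eq:sewing} is the limit of \eqref{eq:davie}.
\end{proof}

\subsection{Application to projections}

\begin{lemma}
\label{lem:projection}
The projection $P$ onto a non-empty, closed, convex set $K$ satisfies
$\abs{P(a)-b}^2\leq\abs{a-b}^2+\dist(b,K)^2$ for all $a,b\in\uV$.
\end{lemma}

\begin{proof}
With $k:=a-P(a)$, we have $\bkt{k,P(b)-P(a)}\leq0$. Therefore,
\begin{equation*}
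\abs{P(a)-b}^2-\abs{a-b}^2=2\bkt{k,b-P(a)}-\abs k^2\leq2\abs k\dist(b,K)-\abs k^2\leq\dist(b,K)^2.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}
\label{prop:hilbert}
Under \eqref{eq:D}, any moving set of modulus $\varpi$ has a solution with rate $6D(2h)$ from any $a\in C_0$.
\end{proposition}

\begin{proof}
Let $\phi_{t,s}$ be the restriction of $P_t$ to $C_s$. For $a,b\in C_r$, Lemma~\ref{lem:projection} gives
\begin{equation*}
\abs{P_t(P_s(a))-P_t(b)}^2\leq\abs{P_s(a)-b}^2\leq\abs{a-b}^2+\varpi(s-r)^2.
\end{equation*}
Thus, Hypothesis~\ref{hyp:almost} holds. The same lemma shows that $\varrho(\phi_{t,s},\iota_s)\leq\varpi(t-s)$, where
$\iota_s$ is the inclusion of $C_s$ into $\uV$. By \eqref{eq:sums}, \eqref{eq:triangle} and \eqref{eq:sewing},
\begin{equation*}
\varrho(\psi_{t,s},\iota_s)\leq6\sqrt{t-s}\,D(2(t-s)).
\end{equation*}
This is \eqref{eq:sol} for $y_t:=\psi_{t,0}(a)$.
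\end{proof}

\begin{remark}
This proof only uses the one-sided bound $\dist(b,C_t)\leq\varpi(t-s)$ for $s\leq t$ and $b\in C_s$. As in \cite{moreau}, the sets are
free to expand in an arbitrary way.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The finite dimensional case}
\label{sec:finite}

\begin{proposition}
\label{prop:finite}
If $\uV=\RR^d$ and \eqref{eq:Y} holds, then any moving set of modulus $\varpi$ has a solution with a rate
$\epsilon(h)\lesssim d^2\,Y(2h)$ from any $a\in C_0$.
\end{proposition}

Condition \eqref{eq:D} allows the solution to oscillate as much as possible on all the time scales at once. We show that
this cannot happen in $\RR^d$. Once the solution has travelled in some direction, \eqref{eq:normal} bounds its variation in that
direction on finer scales, and there are only $d$ independent directions. A related mechanism makes self-contracted
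curves rectifiable in finite dimension \cite{manselli,daniilidis}.

\begin{hypothesis}
\label{hyp:lipschitz}
In Sections~\ref{sec:selections} and~\ref{sec:stopping}, $\uV=\RR^d$ and \eqref{eq:Y} holds. The moving set has modulus $\varpi$ and is
in addition Lipschitz. We fix a classical solution $y$ and an interval $[s,t]$ of length $h>0$.
\end{hypothesis}

\subsection{Selections and integrals}
\label{sec:selections}

\begin{notation}
The letters $I$ and $J$ denote closed dyadic subintervals of $[s,t]$. Those of generation $n\geq0$ have length $h_n=2^{-n}h$. We set
\begin{equation*}
\alpha_n:=3\sum_{j\geq0}2^{-\abs{j-n}/2}\frac{\varpi(h_j)}{\sqrt{h_j}},\qquad\alpha^2:=\sum_{n\geq0}\alpha_n^2,
\end{equation*}
and $\delta_I:=\alpha_n\sqrt{\abs I}$ for $I$ of generation $n$. We also set
\begin{equation*}
o_I:=\frac1{\abs I^2}\int_I\int_I\abs{y_r-y_{r'}}\vd r\vd r',\qquad
E:=\alpha^2+\sup_J\frac1{\abs J}\sum_{I\subset J}\delta_Io_I.
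\end{equation*}
\end{notation}

By \eqref{eq:sums} and the convolution inequality on $\ell^1\times\ell^2$, $\alpha\lesssim Y(2h)$. Since $y$ is
Lipschitz, $E$ is finite. Our aim is to bound it independently of the Lipschitz constant.

Given $J=[r_0,r_1]$ and $b\in C_{r_0}$, we define a path $z$ on $J$, the \emph{selection started from~$b$}.
First, $z_{r_0}:=b$ and $z_{r_1}:=P_{r_1}(b)$. If $z$ is known at the ends of $I=[r,r']\subset J$, its value at the midpoint $m$ is
\begin{equation*}
z_m:=P_m\Big(\frac{z_r+z_{r'}}2\Big)=:\frac{z_r+z_{r'}}2+\eta_I.
\end{equation*}
As $\dist(\cdot,C_m)$ is convex, $\abs{\eta_I}\leq\varpi(\abs I)\leq\delta_I$. Hence $z$ is the sum of an affine map and of the uniformly
convergent series $\sum_{I\subset J}\eta_I\Lambda_I$, where $\Lambda_I$ is the hat function of height $1$ over $I$. By continuity, $z_r\in C_r$ for
all $r\in J$. Summing over the generations, we get for $I\subset J$ of generation $n$ that
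\begin{equation}
\label{eq:oscz}
\osc(z;I)\leq3\sum_{j\geq0}\varpi(h_j)\min\{1,2^{j-n}\}=\delta_I,
\end{equation}
where $\osc(z;I)$ is the diameter of $z(I)$.

\begin{notation}
Let $z^J$ be the selection on $J$ started from the value of $y$ at the left end of $J$. We set $u^J:=y-z^J$ and
$\mu^J(\mathrm{d}r):=-\bkt{u^J_r,\dot y_r}\vd r$. By \eqref{eq:normal}, $\mu^J$ is a non-negative measure on $J$.
\end{notation}

\begin{lemma}
\label{lem:integrals}
For any $b\in C_s$,
\begin{equation}
\label{eq:goal}
\abs{y_t-b}^2-\abs{y_s-b}^2\lesssim Eh.
\end{equation}
Moreover, there is an absolute constant $c\geq1$ such that, with $\sigma_I:=c\sqrt{E\abs I}$,
\begin{equation}
\label{eq:sigma}
\osc(u^J;I)\leq\sigma_I,\qquad\mu^J(J)\leq\sigma_J^2,\qquad
\abs{\bkt{u^J_r,y_{r'}-y_r}}\leq\mu^J(I)+\sigma_I^2
\end{equation}
for all $I\subset J$ and $r,r'\in I$. In particular, $\abs{u^J}\leq\sigma_J$ on $J$.
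\end{lemma}

\begin{proof}
Let $z$ be a selection on $J$ and $I=[r,r']\subset J$. On $I$, the path $z-z_r$ is an affine map plus
$\sum_{I'\subset I}\eta_{I'}\Lambda_{I'}$. After an integration by parts, $\int\Lambda_{I'}\dot y$ is the difference of the means of $y$ over the two
halves of $I'$, so that its norm is at most $2o_{I'}$. The affine map contributes the scalar product of $z_{r'}-z_r$ with
the difference between $y_{r'}$ and the mean of $y$ over $I$. With $M:=\sup_I\osc(y;I)/\sqrt{\abs I}<\infty$, we obtain
\begin{equation}
\label{eq:young}
\abs[\Big]{\int_I\bkt{z-z_r,\dot y}}\leq(\alpha M+2E)\abs I.
\end{equation}
We apply this to $z=z^I$. By \eqref{eq:normal},
\begin{equation*}
\frac12\abs{y_{r'}-y_r}^2=\int_I\bkt{y-y_r,\dot y}\leq\int_I\bkt{z^I-y_r,\dot y}\leq(\alpha M+2E)\abs I.
\end{equation*}
Up to its ends, any subinterval of $I$ is a union of non-overlapping dyadic intervals, with at most two of each generation.
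Thus $M^2\lesssim\alpha M+E$, whence $M\lesssim\sqrt E$. The right-hand side of \eqref{eq:young} is then $\lesssim E\abs I$.
For the selection $z$ on $[s,t]$ started from $b$, we have $\int_s^t\bkt{y-b,\dot y}\leq\int_s^t\bkt{z-b,\dot y}$, which gives \eqref{eq:goal}.

The bound on $M$ and \eqref{eq:oscz} give $\osc(u^J;I)\lesssim\sqrt{E\abs I}$. Now let $r,r'$ be arbitrary points of $I$, and decompose the
interval between them as above. For each piece $I'$, we freeze $u^J$ at the left end of $I'$ and use \eqref{eq:young} to get
\begin{equation*}
\abs[\Big]{\int_{I'}\bkt{u^J-u^J_r,\dot y}}\lesssim E\abs{I'}+E\sqrt{\abs I\abs{I'}}.
\end{equation*}
Summing over the pieces, $\abs{\int_r^{r'}\bkt{u^J-u^J_r,\dot y}}\lesssim E\abs I$. This yields the third inequality in
\eqref{eq:sigma}. It also yields the second one, because $u^J$ vanishes at the left end of $J$.
\end{proof}

\subsection{A stopping time argument}
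\label{sec:stopping}

\begin{lemma}
\label{lem:stopping}
Under Hypothesis~\ref{hyp:lipschitz}, $E\lesssim d^4\alpha^2$.
\end{lemma}

\begin{proof}
Fix $J_0$. We build families $\cJ_0:=\{J_0\},\cJ_1,\dotsc$, each made of non-overlapping intervals. Let
$J\in\cJ_l$, with ancestors $J_0\supset J_1\supset\dotsb\supset J_l=J$, $J_i\in\cJ_i$. For $r\in J$, set
\begin{equation*}
F_r:=\operatorname{span}\{u^{J_0}_r,\dotsc,u^{J_{l-1}}_r\}\quad\text{and}\quad w_J(r):=\dist(u^J_r,F_r),
\end{equation*}
with $F_r=\{0\}$ if $l=0$. The \emph{children} of $J$ are the maximal intervals $J'\subset J$ such that
$w_J\geq3d\sigma_{J'}$ everywhere on $J'$. The family $\cJ_{l+1}$ consists of all the children of the members of $\cJ_l$. By construction, the $l$ vectors
that span $F_r$ are independent, so that $\cJ_l=\emptyset$ for $l>d$.

Let $\cT(J)$ be the set of $I\subset J$ that lie in no child of $J$. These sets partition the dyadic
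subintervals of $J_0$. In the first two steps, $J\in\cJ_l$ is fixed.

\smallskip
\noindent\emph{Step 1: coordinates in $F_r$.} We claim that any $v=\sum_{i<l}\lambda_iu^{J_i}_r$ with $r\in J$ satisfies
\begin{equation}
\label{eq:coordinates}
\|\lambda\|_1:=\sum_{i<l}\abs{\lambda_i}\leq\frac{\abs v}{2\sigma_J}.
\end{equation}
For $j<l$, we project $v$ onto the orthogonal complement of $u^{J_0}_r,\dotsc,u^{J_{j-1}}_r$. Since
$\abs{u^{J_i}_r}\leq\sigma_{J_{j+1}}$ for $i>j$,
\begin{equation*}
3d\sigma_{J_{j+1}}\abs{\lambda_j}\leq w_{J_j}(r)\abs{\lambda_j}\leq\abs v+\sigma_{J_{j+1}}\|\lambda\|_1.
\end{equation*}
Dividing by $\sigma_{J_{j+1}}\geq\sigma_J$ and summing over $j<l\leq d$, we get
$3\|\lambda\|_1\leq\abs v/\sigma_J+\|\lambda\|_1$. This is \eqref{eq:coordinates}.

\smallskip
\noindent\emph{Step 2: increments of $y$.} Let $I\in\cT(J)$ and $r,r'\in I$. We write $\Delta$ for increments from $r$ to
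$r'$, $\Pi$ for the orthogonal projection onto $F_r$, $\Pi^\perp$ for the complementary one, and $m_J:=\sum_{i<l}\mu^{J_i}$. Testing $\Delta y$ against the unit
vectors of $F_r$, we deduce from \eqref{eq:sigma} and \eqref{eq:coordinates} that
\begin{equation}
\label{eq:parallel}
\abs{\Pi\Delta y}\leq\frac{m_J(I)+\sigma_I^2}{\sigma_J}.
\end{equation}
Next, we decompose $u^J_{r'}=\sum_{i<l}\lambda_iu^{J_i}_{r'}+\zeta$ with $\zeta\perp F_{r'}$. Then $\abs\zeta=w_J(r')$, and
$\|\lambda\|_1\leq1/2$ by \eqref{eq:coordinates}. Besides,
\begin{equation}
\label{eq:identity}
\Pi^\perp\Big(\Delta u^J-\sum_{i<l}\lambda_i\Delta u^{J_i}\Big)=\Pi^\perp\zeta-\Pi^\perp u^J_r.
\end{equation}
This identity is used twice. First, it shows that $w_J(r)\leq w_J(r')+\frac32\sigma_I$. As $I$ lies in no child of $J$, we have
$w_J<3d\sigma_I$ at some point of $I$. Hence,
\begin{equation}
\label{eq:width}
w_J\leq5d\sigma_I\text{ on }I.
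\end{equation}
Second, by \eqref{eq:oscz}, each increment on the left of \eqref{eq:identity} is within $\delta_I$ of $\Delta y$. Since
$1-\sum_i\lambda_i\geq1/2$,
\begin{equation}
\label{eq:perp}
\abs{\Pi^\perp\Delta y}\leq2w_J(r)+2w_J(r')+3\delta_I.
\end{equation}
Averaging \eqref{eq:parallel} and \eqref{eq:perp} over $r,r'\in I$,
\begin{equation}
\label{eq:three}
o_I\leq3\delta_I+\frac4{\abs I}\int_Iw_J(r)\vd r+\frac{m_J(I)+\sigma_I^2}{\sigma_J}.
\end{equation}

\smallskip
\noindent\emph{Step 3: summation.} We multiply \eqref{eq:three} by $\delta_I$ and sum over all $I\subset J_0$. The first
terms add up to at most $3\alpha^2\abs{J_0}$. For the other two, we use $\delta_I\leq\alpha\sqrt{\abs I}$.

For $r\in J$ not a dyadic point, the numbers $w_J(r)/\sqrt{\abs I}$ with $r\in I\in\cT(J)$ belong to a geometric sequence of ratio $\sqrt2$.
By \eqref{eq:width}, their sum is $\lesssim d\sqrt E$. The second terms thus contribute $\lesssim d\alpha\sqrt E\abs J$ over $\cT(J)$.

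Both $m_J(I)$ and $\sigma_I^2$ are additive in $I$. Summing generation by generation, the third terms contribute over $\cT(J)$
\begin{equation*}
\lesssim\alpha\sqrt{\abs J}\,\frac{m_J(J)+\sigma_J^2}{\sigma_J}\leq\frac\alpha{\sqrt E}\big(m_J(J)+\sigma_J^2\big).
\end{equation*}
The intervals of each family do not overlap, so that by \eqref{eq:sigma},
\begin{equation*}
\sum_{J\in\cJ_l}m_J(J)\leq\sum_{i<l}\sum_{J'\in\cJ_i}\mu^{J'}(J')\leq d\sigma_{J_0}^2.
\end{equation*}
Summing over $J\in\cJ_l$ and then over $l\leq d$, we obtain
\begin{equation*}
\sum_{I\subset J_0}\delta_Io_I\lesssim\big(\alpha^2+d^2\alpha\sqrt E\big)\abs{J_0}.
\end{equation*}
As $J_0$ is arbitrary, $E\lesssim\alpha^2+d^2\alpha\sqrt E$. The result follows since $E$ is finite.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
For $t=(i+\lambda)/N$ with $\lambda\in[0,1]$, let $C^N_t$ be the closure of $(1-\lambda)C_{i/N}+\lambda C_{(i+1)/N}$. This
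moving set is $N\varpi(1/N)$-Lipschitz. It has modulus $3\varpi$ by concavity of $\varpi$, and $\dH(C^N_t,C_t)\leq2\varpi(1/N)$.
By \eqref{eq:goal} and Lemma~\ref{lem:stopping}, its classical solution $y^N$ from $a$ satisfies \eqref{eq:sol} with the rate
$c'd^2Y(2h)$, for an absolute constant $c'$. The paths $y^N$ are then equicontinuous, and a subsequence converges uniformly to
a path $y$ with $y_t\in C_t$. Any $b\in C_s$ is a limit of points of $C^N_s$, so that \eqref{eq:sol} passes to the limit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of the conditions}
\label{sec:necessity}

If \eqref{eq:D} or \eqref{eq:Y} fails, then $\varpi(h)/h$ is unbounded. Lemma~\ref{lem:lacunary} in the appendix provides
frequencies $\nu_0<\nu_1<\dotsb$, which are powers of $2$, and amplitudes $w_k:=\varpi(1/\nu_k)$ such that
\begin{equation}
\label{eq:lacunary}
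\sum_kw_k\min\{1,\nu_kh\}\leq4\varpi(h)\text{ for all }h>0.
\end{equation}
Moreover, with $a_k:=w_k\sqrt{\nu_k}$, we have $\sum_ka_k=\infty$ if \eqref{eq:D} fails, and $\sum_ka_k^2=\infty$ if
\eqref{eq:Y} fails. It is sufficient to build the examples in $\RR^2$ and $\ell^2$, as they may be embedded in larger spaces.

\subsection{Segments in the plane}

\begin{proposition}
\label{prop:plane}
If \eqref{eq:Y} fails, there is a moving segment in $\RR^2$ of modulus $\varpi$ for which $y^\pi$ does not converge uniformly.
\end{proposition}

\begin{proof}
For $m\geq0$, let $I_m:=[1-2^{-m},1-2^{-m-1}]$. Given $\kappa>0$ and finite sets $\cK_m$ of indices $k$ with $\nu_k\geq2^{m+1}$, we
set for $t\in I_m$
\begin{equation*}
p_t:=(-1)^m\kappa\sum_{k\in\cK_m}w_k\sin(2\pi\nu_kt),\qquad q_t:=\kappa\sum_{k\in\cK_m}w_k\big(\cos(2\pi\nu_kt)-1\big),
\end{equation*}
and $p_1=q_1:=0$. These functions vanish at the ends of each $I_m$. By \eqref{eq:lacunary}, they have modulus $16\pi\kappa\varpi$
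on $[0,1]$. We fix $\kappa$, independently of the $\cK_m$, so small that $\abs p\leq1/2$ and that
\begin{equation*}
C_t:=\{(0,q_t)+\rho e_t:\abs\rho\leq1\}\quad\text{with}\quad e_t:=\Big(\sqrt{1-p_t^2},\,p_t\Big)
\end{equation*}
has modulus $\varpi$. Since $\sum_ka_k^2=\infty$, the $\cK_m$ can be chosen so that
\begin{equation}
\label{eq:area}
-(-1)^m\int_{I_m}p_t\dot q_t\vd t=\pi\kappa^2\abs{I_m}\sum_{k\in\cK_m}a_k^2\geq3.
\end{equation}

On compact subintervals of $[0,1)$, the moving set is Lipschitz. There, the algorithm converges to the classical solution
$y_t=(0,q_t)+\rho_te_t$, by Example~\ref{ex:classical} and Lemma~\ref{lem:unique}. We have $\bkt{\dot y,e}=\dot\rho+p\dot q$. By
\eqref{eq:normal}, $\dot\rho\geq-p\dot q$ where $\rho<1$, and $\dot\rho\leq-p\dot q$ where $\rho>-1$. With \eqref{eq:area}, this forces $\rho$ to take
the value $(-1)^m$ somewhere in $I_m$. Thus $y_t$ has no limit as $t\uparrow1$, whereas a uniform limit of step functions has one.
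\end{proof}

\subsection{The Skorokhod problem in a Hilbert space}

The next example uses helices of the type studied by J.~von Neumann and I.J.~Schoenberg~\cite{vns}. A small oscillating
force drags the point a long way around the convex hull of a helix, and the effects of the different frequencies add up linearly.

\begin{proposition}
\label{prop:l2}
If \eqref{eq:D} fails, there are a closed convex set $K\subset\ell^2$ containing $0$ and a path $x$ of modulus $\varpi$ with $x_0=0$ such that,
for $C_t:=K-x_t$ and $a=0$, we have $\abs{y^\pi_1}\to\infty$ as $\abs\pi\to0$.

In addition, $x$ is the uniform limit of smooth paths of modulus $\varpi$ along which the classical solutions are unbounded.
\end{proposition}

\begin{proof}
Take $G\in\mathcal C^\infty_{\mathrm c}(0,1)$ with $\|G'\|_{L^2}=1$, so that $\|G\|_{L^2}\leq1$. In $L^2(\RR)$, we consider the curves
$\Gamma(t):=G(\cdot+t)$ and $\gamma:=\Gamma'$. Then $\abs{\Gamma(t)-\Gamma(s)}\leq\min\{\abs{t-s},2\}$ and
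$\bkt{\gamma(s),\gamma(t)}=\chi(t-s)$. The function $\chi$ is smooth, even, and vanishes outside $(-1,1)$. Besides, $\chi\leq\chi(0)=1$ and
$\abs{\chi'(t)}\leq L\abs t$ with $L:=\|\chi''\|_\infty$.

\smallskip
\noindent\emph{One block.} Let $v\geq1$. As $\sum_ka_k=\infty$, there is a finite set $\cK$ of indices with
\begin{equation*}
\min_{k\in\cK}\nu_k\geq v^2\quad\text{and}\quad\sum_{k\in\cK}a_k\geq v^2.
\end{equation*}
In $\RR\oplus L^2(\RR)^{\cK}$, we define for $t\in[0,1]$
\begin{equation*}
x_t:=\big(0,(w_k\Gamma(\nu_kt))_{k\in\cK}\big)\quad\text{and}\quad\xi_t:=\big(vt,(\nu_k^{-1/2}\gamma(\nu_kt))_{k\in\cK}\big).
\end{equation*}
By \eqref{eq:lacunary}, $x$ has modulus $8\varpi$. Let $K$ be the closed convex hull of $\xi([0,1])$. For $s,t\in[0,1]$ and $\tau:=t-s$,
\begin{equation*}
\bkt{\xi_s-\xi_t,\dot\xi_t-\dot x_t}=-v^2\tau+\sum_{k\in\cK}\chi'(\nu_k\tau)+\sum_{k\in\cK}a_k\big(1-\chi(\nu_k\tau)\big).
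\end{equation*}
If $\abs\tau\geq v^{-2}$, the right-hand side equals $-v^2\tau+\sum_{k\in\cK}a_k\geq0$. Otherwise, it is at least $-1-2L$, because
$\sum_k\abs{\chi'(\nu_k\tau)}\leq L\sum_{\nu_k\abs\tau<1}\nu_k\abs\tau\leq2L$. Therefore,
\begin{equation}
\label{eq:almostnormal}
\bkt{z-\xi_t,\dot\xi_t-\dot x_t}\geq-1-2L\text{ for all }z\in K.
\end{equation}
Let $y$ be the classical solution for $K-x_t$ starting from $\xi_0-x_0$, and let $z:=y+x$. By \eqref{eq:normal} and \eqref{eq:almostnormal},
\begin{equation*}
\frac12\frac{\mathrm d}{\mathrm dt}\abs{z-\xi}^2=\bkt{z-\xi,\dot y}-\bkt{z-\xi,\dot\xi-\dot x}\leq1+2L.
\end{equation*}
Looking at the first coordinate, we find $\abs{y_1-y_0}\geq v-\sqrt{2+4L}$.

\smallskip
\noindent\emph{Sum of the blocks.} For $m\geq1$, we take a block with $v$ large, translate $K$ and $x$, and scale by $2^{-m-3}$. This gives
a separable Hilbert space $\uV_m$, a closed convex set $K_m\ni0$, and a smooth path $x^m$ of modulus $2^{-m}\varpi$ with $x^m_0=0$, such that the classical
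solution from $0$ satisfies $\abs{y^m_1}\geq m$. In $\bigoplus_m\uV_m\simeq\ell^2$, we set $x:=\sum_mx^m$ and
$K:=\{(z^m)_m:z^m\in K_m\text{ for all }m\}$.

The projection onto $K-x_t$ acts componentwise. Hence, the $m$-th component of $y^\pi_1$ converges to $y^m_1$, and
$\liminf_{\abs\pi\to0}\abs{y^\pi_1}\geq m$ for every $m$. The partial sums of $\sum_mx^m$ give the last statement.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gradient flows driven by an irregular signal}
\label{sec:gradient}

Let $\varphi:\uV\to(-\infty,+\infty]$ be proper, convex and lower semi-continuous. If $x:[0,1]\to\uV$ is Lipschitz and
$\varphi(a)<\infty$, then by \cite[Th\'eor\`eme~3.6]{brezis} there is a unique $y\in W^{1,2}(0,1;\uV)$ with
\begin{equation}
\label{eq:gradient}
\dot y_t+\partial\varphi(y_t)\ni\dot x_t\text{ almost everywhere},\qquad y_0=a,
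\end{equation}
and $t\mapsto\varphi(y_t)$ is continuous. The Skorokhod problem is the case where $\varphi$ is the indicator function of a convex set.

\begin{theorem}
\label{thm:gradient}
Assume \eqref{eq:D}. For every such $\varphi$, the map $(a,x)\mapsto y$, restricted to Lipschitz paths $x$ of modulus $\varpi$, has a unique
extension, continuous for the uniform norms, to all $a\in\overline{\operatorname{dom}\varphi}$ and all paths $x$ of modulus $\varpi$.
If $\dim\uV=\infty$ and \eqref{eq:D} fails, then for some $\varphi$ there is no such extension.
\end{theorem}

\begin{notation}
Paths are extended to $\RR$ as constant on $(-\infty,0]$ and on $[1,\infty)$. For $f\in W^{1,2}(0,1;\uV)$, we use the finite Besov semi-norm
\begin{equation*}
[f]^2:=\sup_{h>0}\frac1h\int_\RR\abs{f_{s+h}-f_s}^2\vd s.
\end{equation*}
\end{notation}

The following lemma is an averaged form of Young's inequality.

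\begin{lemma}
\label{lem:besov}
Let $x$ be Lipschitz of modulus $\varpi$, and $R_{s,t}:=\int_s^t\bkt{f_r-f_s,\dot x_r}\vd r$. For any $h>0$, any interval $J$ of
length at most $1$ and any $t\in[0,1]$,
\begin{equation*}
\int_J\abs{R_{s,s+h}}\vd s\leq hD(h)[f]\quad\text{and}\quad\abs[\Big]{\int_0^t\bkt{f,\dot x}}\leq2D(2)\big([f]+\abs{f_0}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Comparing successive dyadic Riemann sums, with $h_n=2^{-n}h$ and $u=s+2kh_n$,
\begin{equation*}
R_{s,s+h}=\sum_{n\geq1}\sum_{0\leq k<2^{n-1}}\bkt{f_{u+h_n}-f_u,x_{u+2h_n}-x_{u+h_n}}.
\end{equation*}
By the Cauchy--Schwarz inequality, the integral over $s\in J$ of the modulus of each term is at most $\varpi(h_n)\sqrt{h_n}\,[f]$.
The first bound follows from \eqref{eq:sums}. For the second one, we stop $x$ at time $t$. Then
$\int_0^t\bkt{f,\dot x}=R_{s,s+2}+\bkt{f_0,x_t-x_0}$ for every $s\in[-1,0]$. We integrate over these $s$ and use $\varpi(1)\leq2D(2)$.
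\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
After a translation and the subtraction of an affine function, we may assume that $\varphi\geq\varphi(0)=0$. This adds a fixed linear
function to $x$ and to $\varpi$, which does not affect \eqref{eq:D}. For a solution to \eqref{eq:gradient}, we set $M:=\sup_t\abs{y_t}$ and
$\mathcal E:=\int_0^1\varphi(y_t)\vd t$. For any $b\in\uV$,
\begin{equation}
\label{eq:evi}
\bkt{\dot y_r-\dot x_r,y_r-b}\leq\varphi(b)-\varphi(y_r)\text{ almost everywhere}.
\end{equation}
With $b=0$ and Lemma~\ref{lem:besov}, this gives
\begin{equation}
\label{eq:energy}
M^2+\mathcal E\lesssim\abs a^2+D(2)\big([y]+\abs a\big).
\end{equation}
With $b=y_s$ and $f=y$, it gives $\frac12\abs{y_{s+h}-y_s}^2\leq h\varphi(y_s)+R_{s,s+h}$ for $0\leq s\leq1-h$. The other values of $s$ for which
$y_{s+h}\neq y_s$ form a set of measure at most $2h$. Using Lemma~\ref{lem:besov} again,
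\begin{equation*}
[y]^2\leq8M^2+2\mathcal E+2D(2)[y].
\end{equation*}
Combined with \eqref{eq:energy}, this shows that $[y]\lesssim\abs a+D(2)$.

Now let $y'$ correspond to $(a',x')$, with $\sup_t\abs{x_t-x'_t}\leq\eta$. The path $x-x'$ has modulus $2\min\{\varpi,\eta\}$. By the monotonicity of
$\partial\varphi$ and Lemma~\ref{lem:besov},
\begin{align*}
\abs{y_t-y'_t}^2-\abs{a-a'}^2&\leq2\int_0^t\bkt{y-y',\dot x-\dot x'}\\
&\lesssim\big(\abs a+\abs{a'}+D(2)\big)\int_0^2\frac{\min\{\varpi(u),\eta\}}{u^{3/2}}\vd u.
\end{align*}
The last integral tends to $0$ with $\eta$. The map $(a,x)\mapsto y$ is thus uniformly continuous for $a$ in bounded sets. Since mollification preserves the
modulus $\varpi$, it extends by density. The converse is the last statement of Proposition~\ref{prop:l2}.
\end{proof}

\begin{example}
Theorem~\ref{thm:gradient} applies path by path to a $\uV$-valued fractional Brownian motion with Hurst index greater than $1/2$.
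It gives in particular the convergence of the piecewise linear approximations. For the total variation flow or an obstacle problem in $L^2$,
no spatial regularity of the noise is required beyond taking values in $L^2$.
\end{example}

\begin{remark}
The gradient structure cannot be dropped. In the complex space $\ell^2$, seen as a real Hilbert space, $A(z_k)_k:=(-\mathrm i\nu_kz_k)_k$ is maximal monotone.
With the notations of Section~\ref{sec:necessity}, the path $x_t:=(w_k\mathrm e^{\mathrm i\nu_kt})_k$ has modulus $8\varpi$. The solution to $\dot y+Ay=\dot x$ from $0$
would have components $\mathrm i\nu_kw_kt\,\mathrm e^{\mathrm i\nu_kt}$. These are unbounded in $k$ as soon as $\varpi(h)/h$ is unbounded.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A choice of frequencies}

This is the usual discretization of a concave function from interpolation theory~\cite{brudnyi}. We give the proof in the form that we need.

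\begin{lemma}
\label{lem:lacunary}
If $\varpi(h)/h$ is unbounded, there are powers of two $\nu_0<\nu_1<\dotsb$ such that $w_k:=\varpi(1/\nu_k)$ satisfies
\eqref{eq:lacunary} and, for $q\in\{1,2\}$,
\begin{equation*}
\int_0^1\Big(\frac{\varpi(u)}{\sqrt u}\Big)^q\frac{\mathrm du}u\lesssim\sum_k\big(w_k\sqrt{\nu_k}\big)^q.
\end{equation*}
\end{lemma}

\begin{proof}
The sequence $\varpi_j:=\varpi(2^{-j})$ is non-increasing and tends to $0$, while $2^j\varpi_j$ is non-decreasing and tends to infinity. Let $j_0:=0$, and let $j_{k+1}$
be the least $j>j_k$ such that
\begin{equation}
\label{eq:two}
\varpi_j\leq\tfrac12\varpi_{j_k}\quad\text{and}\quad2^j\varpi_j\geq2\cdot2^{j_k}\varpi_{j_k}.
\end{equation}
We set $\nu_k:=2^{j_k}$. In \eqref{eq:lacunary}, each term is at most $\varpi(h)$, by monotonicity if $\nu_kh\geq1$ and by concavity otherwise. From one index to the next, the terms
of the first kind are at least halved and those of the second kind are at least doubled. This proves \eqref{eq:lacunary}.

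With $b_j:=2^{j/2}\varpi_j$, the integral is $\lesssim\sum_jb_j^q$. One of the inequalities in \eqref{eq:two} fails for $j=j_{k+1}-1$. Let
$j_k\leq j<j_{k+1}$. If the second one fails, then $b_j\leq2\cdot2^{-(j-j_k)/2}b_{j_k}$. If the first one fails, then
$\varpi_j\leq\varpi_{j_k}\leq2\varpi_{j_{k+1}-1}\leq4\varpi_{j_{k+1}}$, so that $b_j\leq4\cdot2^{-(j_{k+1}-j)/2}b_{j_{k+1}}$. In both cases,
$\sum_{j_k\leq j<j_{k+1}}b_j^q\lesssim b_{j_k}^q+b_{j_{k+1}}^q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{bailleul} I.~Bailleul, Flows driven by rough paths, \emph{Rev. Mat. Iberoam.} 31 (2015).

\bibitem{bechtold} F.~Bechtold and J.~Wichmann, On Young regimes for locally monotone SPDEs, preprint, 2023.

\bibitem{benilan} Ph.~B\'enilan, \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}, thesis, Orsay, 1972.

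\bibitem{brault} A.~Brault and A.~Lejay, The non-linear sewing lemma I: weak formulation, \emph{Electron. J. Probab.} 24 (2019).

\bibitem{brezis} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{brudnyi} Yu.A.~Brudnyi and N.Ya.~Krugljak, \emph{Interpolation Functors and Interpolation Spaces I}, North-Holland, 1991.

\bibitem{castaing} C.~Castaing, N.~Marie and P.~Raynaud de Fitte, Sweeping processes perturbed by rough signals, \emph{S\'eminaire de Probabilit\'es LI}, Springer, 2022.

\bibitem{cepa} E.~C\'epa, Probl\`eme de Skorohod multivoque, \emph{Ann. Probab.} 26 (1998).

\bibitem{daniilidis} A.~Daniilidis, G.~David, E.~Durand-Cartagena and A.~Lemenant, Rectifiability of self-contracted curves in the Euclidean space and applications, \emph{J. Geom. Anal.} 25 (2015).

\bibitem{davie} A.M.~Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008).

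\bibitem{falkowski} A.~Falkowski and L.~S\l omi\'nski, Sweeping processes with stochastic perturbations generated by a fractional Brownian motion, preprint, 2015.

\bibitem{feyel} D.~Feyel, A.~de La Pradelle and G.~Mokobodzki, A non-commutative sewing lemma, \emph{Electron. Commun. Probab.} 13 (2008).

\bibitem{krejci} P.~Krej\v c\'\i, \emph{Hysteresis, Convexity and Dissipation in Hyperbolic Equations}, Gakk\=otosho, 1996.

\bibitem{manselli} P.~Manselli and C.~Pucci, Maximum length of steepest descent curves for quasi-convex functions, \emph{Geom. Dedicata} 38 (1991).

\bibitem{marques} M.D.P.~Monteiro Marques, \emph{Differential Inclusions in Nonsmooth Mechanical Problems}, Birkh\"auser, 1993.

\bibitem{moreau} J.-J.~Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.

\bibitem{vns} J.~von Neumann and I.J.~Schoenberg, Fourier integrals and metric geometry, \emph{Trans. Amer. Math. Soc.} 50 (1941).

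\bibitem{rascanu} A.~R\u a\c scanu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, \emph{Panamer. Math. J.} 6 (1996).

\bibitem{tanaka} H.~Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, \emph{Hiroshima Math. J.} 9 (1979).

\bibitem{young} L.C.~Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936).

\end{thebibliography}

\end{document}
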